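\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sf}{S^{2n-1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dH}{\dim_{\mathcal{H}}}
\DeclareMathOperator{\W}{WF}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Wave front sets and rectifiability by slicing]{An elementary slicing approach to wave front sets and rectifiability of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Ayoush and Wojciechowski on the dimension and rectifiability of measures whose wave front set has a gap. The Besicovitch--Federer projection theorem is replaced by a Bernstein-type inequality for the slices of the measure along a single projection. We also derive their uncertainty principle on the complex sphere without pseudodifferential operators.
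\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the main theorem of \cite{AW}. That theorem develops the microlocal method of Brummelhuis \cite{Br} and shows that a measure which is microlocally smooth along a $k$--dimensional space of frequencies cannot charge sets of dimension less than $k$. Its second, deeper part describes the sets of finite Hausdorff measure $\HH^k$ that can be charged.

All measures below may be complex, and $|\mu|$ is the variation of $\mu$. A set is $k$--rectifiable if countably many Lipschitz images of $\R^k$ cover it up to an $\HH^k$--null set. The wave front set $\W_x(\mu)$ is recalled in Section~\ref{proofs}.

\begin{definition}
The lower Hausdorff dimension $\dH(\mu)$ is the infimum of $\dH E$ over the Borel sets $E$ with $\mu(E)\neq0$.
\end{definition}

\begin{definition}
The cone $\W_x(\mu)$ has a $k$--dimensional gap if it is disjoint from some $k$--dimensional linear subspace $V\subset\R^n$.
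\end{definition}

In \cite{AW} one asks that $\W_x(\mu)$ miss a conic neighbourhood of $V$ outside a ball. Since $\W_x(\mu)$ is a closed cone in $\R^n\setminus\{0\}$, the two conditions are equivalent.

\begin{thm}[\cite{AW}, Theorem 1.4]\label{main}
Suppose that $\mu$ is a Radon measure on $\R^n$ and that, for $|\mu|$--almost every $x$, the set $\W_x(\mu)$ has a $k$--dimensional gap. Then $|\mu|$ vanishes on $\HH^k$--null sets, and in particular
\[
\dH(\mu)\geq k.
\]
Furthermore, every Borel set $E$ with $\HH^k(E)<\infty$ contains a $k$--rectifiable Borel set $E_r$ such that $|\mu|(E\setminus E_r)=0$.
\end{thm}

The proof in \cite{AW}, the only one known to us, localizes $\mu$ and uses the method of Roginskaya and Wojciechowski \cite{RW} to show that its projections onto all planes near $V$ are absolutely continuous. Rectifiability then comes from the Besicovitch--Federer projection theorem (\cite{Mat}, Theorem 18.1), which carries most of the difficulty. That theorem plays the same role for PDE-constrained measures in \cite{ADHR}. Tasso \cite{Tas} has extended it to measures whose slices are atomic for a set of projections of positive measure.

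We use no projection theorem, density theorem or decomposition into rectifiable and unrectifiable parts. We slice the localized measure by the planes $t+V^\perp$, $t\in V$. Because of the gap, the Fourier transform of the slice at frequency $\eta$ is, up to a harmless error, a function of $t$ with spectrum in a ball of radius comparable to $1+|\eta|$. It therefore obeys Bernstein's inequality. Testing this inequality on one bump function shows that the atoms of the slices lie on Lipschitz graphs, and on a set of finite $\HH^k$ measure the slices consist only of atoms. The only tools from measure theory beyond a first course are disintegration and the almost everywhere finiteness of the maximal function.

The localization and the absolute continuity of the projection onto $V$ are taken from \cite{Br}, \cite{RW} and \cite{AW}. The passage from regularity of slices to rectifiability of their atoms is an idea of Ambrosio and Kirchheim (\cite{AK}, Theorem 7.4), who built on Jerrard's observation that the slices of a normal current form a map of bounded variation; see also \cite{Wh}. Both steps are proved below. What we add is that a gap in the wave front set can take the place of the finite boundary mass of a current.

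The same argument covers the application given in \cite{AW}. Let $\Sf\subset\C^n$ be the unit sphere, $\sigma$ its invariant probability measure, and $H(p,q)$ the space of spherical harmonics of bidegree $(p,q)$ (\cite{Ru}, Chapter 12). Let $K_{p,q}$ be the reproducing kernel of $H(p,q)$.

\begin{definition}
For a finite measure $\mu$ on $\Sf$ put $\pi_{p,q}\mu=\int K_{p,q}(\cdot,w)\,d\mu(w)$, and let $\spec(\mu)$ be the set of pairs $(p,q)$ with $\pi_{p,q}\mu\neq0$. For $E\subset\Sf$, let $\T\cdot E$ be the union of the circles $\{e^{is}z\colon s\in\R\}$, $z\in E$.
\end{definition}

\begin{thm}[\cite{AW}, Theorem 1.7]\label{sphere}
Let $\mu$ be a finite measure on $\Sf$. Suppose that, for some $0<\epsilon<1$, only finitely many $(p,q)\in\spec(\mu)$ satisfy $\min(p,q)>(1-\epsilon)\max(p,q)$. Then
\begin{equation}\label{orbits}
\HH^{2n-2}(E)=0\quad\Longrightarrow\quad|\mu|(\T\cdot E)=0,
\end{equation}
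and in particular $\dH(\mu)\geq2n-2$. Furthermore, every Borel set $E\subset\Sf$ with $\HH^{2n-2}(E)<\infty$ contains a $(2n-2)$--rectifiable Borel set $E_r$ such that $|\mu|(E\setminus E_r)=0$.
\end{thm}

For pluriharmonic measures, \eqref{orbits} goes back to Forelli \cite{For} (in the positive case) and Aleksandrov \cite{Ale}. The proof of Theorem~\ref{sphere} in \cite{AW} uses the functional calculus of Strichartz \cite{Str} and microlocal elliptic regularity. We use instead the classical fact that spherical harmonics are trigonometric polynomials in angular coordinates.

\section{Slices and their properties}

In this section we prove the local statement behind both theorems. Let $k,m\geq1$. We write $(t,y)$ for points of $\R^k\times\R^m$ and $(\xi,\eta)$ for frequencies, and we put $\Pi(t,y)=t$ and $E_t=\{y\colon(t,y)\in E\}$. A Lipschitz graph is the graph of a Lipschitz map $\R^k\to\R^m$. Balls are open, and $\hat\nu(\zeta)=\int e^{-2\pi i\zeta\cdot x}\,d\nu(x)$.

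\begin{thm}\label{local}
Let $\nu$ be a finite measure on $\R^k\times\R^m$ such that, for some $A,C_0>0$,
\begin{equation}\label{decay}
|\hat\nu(\xi,\eta)|\leq C_0(1+|\xi|)^{-k-2}\qquad\text{whenever }|\xi|\geq A(1+|\eta|).
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(a)] $|\nu|(N\times\R^m)=0$ for every Borel set $N\subset\R^k$ of Lebesgue measure zero.
\item[(b)] There is a countable union $\Gamma$ of Lipschitz graphs such that $|\nu|(E\setminus\Gamma)=0$ for every Borel set $E$ whose sections $E_t$ are countable for almost all $t$. Every Borel set with $\HH^k(E)<\infty$ has such sections.
\end{enumerate}
\end{thm}

We need two textbook facts. The first is disintegration (\cite{AFP}, Theorem 2.28): for a finite positive measure $\lambda$ on $\R^k\times\R^m$ there are probability measures $\lambda_t$ on $\R^m$ such that, for all bounded Borel $f$,
\[
\int f\,d\lambda=\iint f(t,y)\,d\lambda_t(y)\,d(\Pi_*\lambda)(t).
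\]
The second is that the Hardy--Littlewood maximal function $Mg$ of a non-negative $g\in L^1(\R^k)$ is finite almost everywhere (\cite{St}, Chapter I, \S1). Summation over dyadic annuli shows that, for $\omega(w)=(1+|w|)^{-k-1}$ and all $R>0$,
\begin{equation}\label{max}
R^k\int\omega(R(t-w))\,g(w)\,dw\leq C\,Mg(t).
\end{equation}

\begin{lem}\label{slices}
If $\nu$ satisfies \eqref{decay}, then there are finite measures $\nu_t$ on $\R^m$, a set $T\subset\R^k$ with null complement and a function $L\colon T\to[0,\infty)$ such that
\begin{equation}\label{fubini}
|\nu|(E)=\int_{\R^k}|\nu_t|(E_t)\,dt
\end{equation}
for all Borel sets $E$, and
\begin{equation}\label{bernstein}
|\hat\nu_t(\eta)-\hat\nu_s(\eta)|\leq\big(L(t)+L(s)\big)(1+|\eta|)\,|t-s|
\end{equation}
for all $s,t\in T$ and $\eta\in\R^m$.
\end{lem}

\begin{proof}
We first construct the slices, starting as in \cite{RW} and \cite{AW}. For fixed $\eta$, the measure $\Pi_*(e^{-2\pi i\eta\cdot y}\nu)$ has Fourier transform $\hat\nu(\cdot,\eta)$, which is integrable by \eqref{decay}. So this measure has a continuous density $u_\eta\in L^1(\R^k)$. If $N\subset\R^k$ is a Borel null set, then the restriction of $\nu$ to $N\times\R^m$ has Fourier transform $\int_Ne^{-2\pi i\xi\cdot t}u_\eta(t)\,dt=0$, and hence is zero. Thus $\Pi_*|\nu|=g\,dt$ for some $g\in L^1(\R^k)$.

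Disintegrate $\lambda=|\nu|$, write $\nu=h|\nu|$ with $h$ Borel and $|h|\equiv1$, and set $\nu_t=g(t)h(t,\cdot)\lambda_t$. Then \eqref{fubini} holds. For each $\eta$, the function $t\mapsto\hat\nu_t(\eta)$ is a density of the same measure as $u_\eta$, so
\[
u_\eta(t)=\hat\nu_t(\eta)\quad\text{and}\quad|u_\eta(t)|\leq g(t)\qquad\text{for almost every }t.
\]
Let $T$ be the set of $t$ for which $Mg(t)<\infty$ and $u_\eta(t)=\hat\nu_t(\eta)$ for all $\eta\in\Q^m$.

Now we follow the usual proof of Bernstein's inequality. Fix a Schwartz function $\psi$ on $\R^k$ with $\hat\psi=1$ on $B(0,A)$. Given $\eta$, put $R=1+|\eta|$ and $\psi_R=R^k\psi(R\,\cdot)$, and write
\[
u_\eta=\psi_R*u_\eta+v_\eta.
\]
The constants $C$ below do not depend on $\eta$. The function $\hat v_\eta(\xi)=(1-\hat\psi(\xi/R))\hat\nu(\xi,\eta)$ vanishes for $|\xi|<AR$, so by \eqref{decay} it is bounded everywhere by $C(1+|\xi|)^{-k-2}$. Fourier inversion gives $|v_\eta(t)-v_\eta(s)|\leq C|t-s|$. Next,
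\[
|\psi(a)-\psi(b)|\leq C|a-b|\big(\omega(a)+\omega(b)\big)\qquad(a,b\in\R^k),
\]
by the mean value theorem if $|a-b|\leq1$ and by the decay of $\psi$ otherwise. Together with $|u_\eta|\leq g$ and \eqref{max}, this yields
\[
|\psi_R*u_\eta(t)-\psi_R*u_\eta(s)|\leq CR\,|t-s|\big(Mg(t)+Mg(s)\big).
\]
Adding the two bounds proves \eqref{bernstein} for $\eta\in\Q^m$, with $L=C(1+Mg)$. Both sides of \eqref{bernstein} are continuous in $\eta$, so it holds for all $\eta$.
\end{proof}

The next lemma is a Euclidean counterpart of Theorem 7.4 in \cite{AK}.

\begin{lem}\label{atoms}
If finite measures $\nu_t$, $t\in T$, satisfy \eqref{bernstein}, then the set
\[
Z=\{(t,y)\colon t\in T,\ \nu_t(\{y\})\neq0\}
\]
is covered by countably many Lipschitz graphs.
\end{lem}

\begin{proof}
Fix a smooth $\chi\colon\R^m\to[0,1]$ supported in $B(0,1)$ with $\chi(0)=1$, and put $\chi_{y,r}(z)=\chi((z-y)/r)$. By Fourier inversion,
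\[
\int\chi_{y,r}\,d\nu_t=\int\hat\chi(\eta)\,e^{-2\pi i\eta\cdot y/r}\,\hat\nu_t(-\eta/r)\,d\eta.
\]
So for $0<r\leq1$, with $c=\int(1+|\eta|)|\hat\chi(\eta)|\,d\eta$, inequality \eqref{bernstein} gives
\begin{equation}\label{bump}
\Big|\int\chi_{y,r}\,d\nu_t-\int\chi_{y,r}\,d\nu_s\Big|\leq c\,\big(L(t)+L(s)\big)\frac{|t-s|}{r}.
\end{equation}
For integers $j,l\geq1$, let $Z_{j,l}$ consist of the points $(t,y)\in Z$ with
\[
L(t)\leq j,\qquad|\nu_t(\{y\})|\geq3/j,\qquad|\nu_t|\big(B(y,2/l)\setminus\{y\}\big)\leq1/j.
\]
Choosing first $j$ and then $l$, we see that these sets cover $Z$.

Let $(t,y),(s,y')\in Z_{j,l}$, and suppose that $r=|y-y'|$ satisfies $0<r\leq1/l$. The first integral in \eqref{bump} has modulus at least $3/j-1/j$. The second has modulus at most $1/j$, because $B(y,r)\subset B(y',2/l)\setminus\{y'\}$. Hence $1/j\leq2cj|t-s|/r$, that is,
\[
|y-y'|\leq2cj^2\,|t-s|.
\]
Thus every subset of $Z_{j,l}$ of diameter at most $1/l$ is the graph of a Lipschitz map defined on a subset of $\R^k$. Such a map has a Lipschitz extension to $\R^k$, and $Z_{j,l}$ is a countable union of such subsets.
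\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Part (a) is contained in \eqref{fubini}. Let $\Gamma$ be the union of the graphs from Lemma~\ref{atoms}; it is a Borel set. If $t\in T$ and $E_t$ is countable, then $(E\setminus\Gamma)_t$ is a countable set containing no atom of $\nu_t$, so it is $|\nu_t|$--null. Now \eqref{fubini} gives $|\nu|(E\setminus\Gamma)=0$.

The last assertion is a case of Eilenberg's inequality, whose proof is short. If $\HH^k(E)<\infty$, cover $E$, for each $j$, by sets $U_{j,1},U_{j,2},\dots$ of diameter at most $1/j$ with $\sum_l(\diam U_{j,l})^k\leq C$, where $C$ is independent of $j$. Let $N_j(t)$ be the number of indices $l$ with $t\in\overline{\Pi(U_{j,l})}$. Then $\sup_j\int N_j\,dt<\infty$ and $\#E_t\leq\liminf_jN_j(t)$. By Fatou's lemma, almost every $E_t$ is finite.
\end{proof}

\section{Proofs}\label{proofs}

We recall the definition of the wave front set (\cite{Ho}, Section 8.1). For a compactly supported distribution $u$, the closed cone $\Sigma(u)\subset\R^n\setminus\{0\}$ consists of the directions having no conic neighbourhood on which $\hat u$ decays faster than every power. The set $\W_x(\mu)$ is the intersection of the cones $\Sigma(\phi\mu)$ over all $\phi\in C_c^\infty(\R^n)$ with $\phi(x)\neq0$. By Lemma 8.1.1 in \cite{Ho},
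\begin{equation}\label{cutoff}
\Sigma(\phi u)\subset\Sigma(u)\qquad\text{for }\phi\in C_c^\infty(\R^n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
For $k=0$ there is nothing to prove. For $k=n$ the measure is smooth near $|\mu|$--almost every point, and every set is $n$--rectifiable. So let $0<k<n$.

Suppose that $\W_x(\mu)\cap V=\emptyset$ with $\dim V=k$, and identify $V\times V^\perp$ with $\R^k\times\R^{n-k}$. The unit sphere of $V$ is compact, so it is covered by the complements of finitely many cones $\Sigma(\phi_j\mu)$ with $\phi_j(x)\neq0$. Let $\phi$ be the product of the $\phi_j$. Then $\phi(x)\neq0$, and $\Sigma(\phi\mu)\cap V=\emptyset$ by \eqref{cutoff}. By compactness again, $\widehat{\phi\mu}$ decays rapidly on a cone $\{|\xi|\geq A|\eta|\}$. Hence $\nu=\phi\mu$ satisfies \eqref{decay}.

On the open set $O=\{\phi\neq0\}$, the measures $|\mu|$ and $|\nu|$ have the same null sets. If $\HH^k(E)=0$, then $\Pi(E)$ is Lebesgue null, so $|\mu|(E\cap O)=0$ by Theorem~\ref{local}(a). If $E$ is Borel and $\HH^k(E)<\infty$, then $|\mu|((E\setminus\Gamma)\cap O)=0$ by Theorem~\ref{local}(b).

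By Lindel\"of's theorem, countably many such sets $O$ cover all points with a gap, and hence $|\mu|$--almost all of $\R^n$. Both assertions follow, with $E_r$ the intersection of $E$ with the union of the corresponding sets $\Gamma$.
\end{proof}

We turn to the sphere. The case $n=1$ is trivial, so let $d=2n-2\geq2$. We use the following standard facts. Each $P\in H(p,q)$ is a polynomial of degree $p+q$ in the real coordinates, and $P(e^{is}z)=e^{i(p-q)s}P(z)$. The kernels satisfy $|K_{p,q}|\leq\dim H(p,q)\leq(1+p+q)^{2n}$. Finally, the expansion of a smooth function $F$ in spherical harmonics converges uniformly, so that
\begin{equation}\label{expansion}
\int F\,d\mu=\sum_{(p,q)\in\spec(\mu)}\int F\,\pi_{p,q}\mu\,d\sigma.
\end{equation}

\begin{lem}\label{chart}
For every $z_0\in\Sf$ there is a smooth Lipschitz map $\Psi\colon\R^d\times\R\to\Sf$ of the form $\Psi(t,\theta)=e^{2\pi i\theta}\gamma(t)$ which is a local diffeomorphism at $0$, sends $0$ to $z_0$, and has the following property. For every $P\in H(p,q)$,
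\[
P(\Psi(t,\theta))=\sum_{a\in\Z^d,\ |a|_\infty\leq p+q}c_a\,e^{2\pi i(a\cdot t+(p-q)\theta)},\qquad|c_a|\leq\sup_{\Sf}|P|.
\]
\end{lem}

\begin{proof}
Complete $z_0,iz_0$ by $e_1,\dots,e_d$ to an orthonormal basis of $\R^{2n}$. Let $R_j(s)$ be the rotation through the angle $2\pi s$ in the real plane spanned by $z_0$ and $e_j$, and put $\gamma(t)=R_1(t_1)\cdots R_d(t_d)z_0$. The partial derivatives of $\Psi$ at $0$ are $2\pi e_1,\dots,2\pi e_d,2\pi iz_0$, which form a basis of $T_{z_0}\Sf$. The coordinates of $\gamma$ are trigonometric polynomials of degree at most $1$ in each $t_j$. Hence $P\circ\gamma$ is one of degree at most $p+q$ in each $t_j$, and the $c_a$ are its Fourier coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
By compactness it suffices to work near a given point $z_0$. Choose a cube $\Omega=(-\delta,\delta)^{d+1}$ on which $\Psi$ is a bi-Lipschitz diffeomorphism onto an open set $U$. Let $\tilde\mu$ and $J\,dt\,d\theta$ be the images in $\Omega$ of the restrictions of $\mu$ and $\sigma$ to $U$; the function $J$ is smooth and positive. Take $\phi\in C_c^\infty(\Omega)$ with $\phi(0)\neq0$ and put $\nu=(\phi/J)\tilde\mu$.

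We claim that $\nu$ satisfies \eqref{decay} with $k=d$ and $m=1$. By \eqref{expansion} and Lemma~\ref{chart},
\begin{equation}\label{series}
\hat\nu(\xi,\eta)=\sum_{(p,q)\in\spec(\mu)}\ \sum_{|a|_\infty\leq p+q}c_{p,q,a}\,\hat\phi(\xi-a,\eta-p+q),
\end{equation}
where $|c_{p,q,a}|\leq\|\mu\|(1+p+q)^{2n}$. All but finitely many $(p,q)\in\spec(\mu)$ satisfy $|p-q|\geq\epsilon\max(p,q)$. So there is $B\geq1$ with $p+q\leq B(1+|p-q|)$ on $\spec(\mu)$.

Let $|\xi|\geq2dB(1+|\eta|)$. For a term of \eqref{series}, put $D=|(\xi-a,\eta-p+q)|$. Then
\[
p+q\leq B(1+|\eta|+D),\qquad|\xi|\leq D+d(p+q)\leq\tfrac12|\xi|+(1+dB)D.
\]
The second inequality gives $1+|\eta|\leq|\xi|\leq CD$, and then the first gives $1+p+q\leq CD$. Since $\hat\phi$ is a Schwartz function, for every $N$ we get
\[
|\hat\phi(\xi-a,\eta-p+q)|\leq C_N(1+|\xi|)^{-d-2}(1+p+q)^{-N}.
\]
Taking $N=2n+d+3$ and summing proves the claim.

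On the neighbourhood $\{\phi\neq0\}$ of $0$, the measures $|\nu|$ and $|\tilde\mu|$ have the same null sets. As $\Psi$ is bi-Lipschitz on $\Omega$, the rectifiability assertion follows from Theorem~\ref{local}(b).

To prove \eqref{orbits}, let $\HH^d(E)=0$. The set $E'=\bigcup_{\rho\in\Q}e^{2\pi i\rho}E$ is also $\HH^d$--null. If $(t,\theta)\in\Omega$ and $\Psi(t,\theta)\in\T\cdot E$, then $\Psi(t,\theta_0)\in E$ for some real $\theta_0$. For a rational $\rho$ with $|\theta_0+\rho|<\delta$, the point $(t,\theta_0+\rho)$ lies in $\Omega\cap\Psi^{-1}(E')$. Therefore
\[
\Pi\big(\Omega\cap\Psi^{-1}(\T\cdot E)\big)\subset\Pi\big(\Omega\cap\Psi^{-1}(E')\big).
\]
The right-hand side is Lebesgue null, and Theorem~\ref{local}(a) completes the proof.
\end{proof}

\section{Examples}

\begin{example}
Let $f\colon\R^k\to\R^m$ be smooth, let $\phi\in C_c^\infty(\R^k)$, and let $\nu$ be the image of $\phi\,dt$ under $t\mapsto(t,f(t))$. Integration by parts gives \eqref{decay}. The slices are $\nu_t=\phi(t)\delta_{f(t)}$, so $\hat\nu_t(\eta)=\phi(t)e^{-2\pi i\eta\cdot f(t)}$. Thus the linear growth in $|\eta|$ in \eqref{bernstein} cannot be improved, and Lemma~\ref{atoms} recovers the graph of $f$ over $\{\phi\neq0\}$.
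\end{example}

\begin{example}
Let $K=F\times F$, where $F=\{\sum_{j\geq1}a_j4^{-j}\colon a_j\in\{0,3\}\}$. This is the four-corner Cantor set, which has finite positive length and is purely $1$--unrectifiable. The map $(x_1,x_2)\mapsto x_1+2x_2$ sends the natural measure on $K$ to the uniform measure on $[0,3]$, and is injective on $K$ outside a countable set. So this projection is absolutely continuous and almost every non-zero slice is a single atom, yet rectifiability fails. Absolute continuity of one projection is therefore not enough. The missing information is supplied in \cite{AW} by an open set of projections, and here by \eqref{bernstein}.
\end{example}

\begin{thebibliography}{ADHR19}

\bibitem[ADHR19]{ADHR} A.~Arroyo-Rabasa, G.~De Philippis, J.~Hirsch and F.~Rindler, \emph{Dimensional estimates and rectifiability for measures satisfying linear PDE constraints}, Geom. Funct. Anal. 29 (2019), 639--658.

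\bibitem[AFP00]{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem[AK00]{AK} L.~Ambrosio and B.~Kirchheim, \emph{Currents in metric spaces}, Acta Math. 185 (2000), 1--80.

\bibitem[Ale94]{Ale} A.~B.~Aleksandrov, \emph{Function theory in the ball}, in: Several Complex Variables II, Encyclopaedia Math. Sci. 8, Springer, 1994.

\bibitem[AW22]{AW} R.~Ayoush and M.~Wojciechowski, \emph{Microlocal approach to the Hausdorff dimension of measures}, Adv. Math. 395 (2022), 108088. Theorem numbers refer to arXiv:2004.01626.

\bibitem[Bru89]{Br} R.~G.~M.~Brummelhuis, \emph{A microlocal F. and M. Riesz theorem with applications}, Rev. Mat. Iberoam. 5 (1989), 21--36.

\bibitem[For74]{For} F.~Forelli, \emph{Measures whose Poisson integrals are pluriharmonic}, Illinois J. Math. 18 (1974), 373--388.

\bibitem[H\"or90]{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

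\bibitem[Mat95]{Mat} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem[Rud80]{Ru} W.~Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem[RW06]{RW} M.~Roginskaya and M.~Wojciechowski, \emph{Singularity of vector valued measures in terms of Fourier transform}, J. Fourier Anal. Appl. 12 (2006), 213--223.

\bibitem[Ste70]{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem[Str72]{Str} R.~S.~Strichartz, \emph{A functional calculus for elliptic pseudo-differential operators}, Amer. J. Math. 94 (1972), 711--722.

\bibitem[Tas25]{Tas} E.~Tasso, \emph{Besicovitch-Federer projection theorem for measures}, arXiv:2511.12636.

\bibitem[Whi99]{Wh} B.~White, \emph{Rectifiability of flat chains}, Ann. of Math. 150 (1999), 165--184.

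\end{thebibliography}

\end{document}
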